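\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RV}{{\rm RV}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frac}{{\rm Frac}}
\newcommand{\chr}{{\rm char}}

\begin{document}

\title{Existential definability of deeply ramified\\ henselian valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehm gave existential $\emptyset$-definitions of henselian valuation rings with finite or suitable pseudo-algebraically closed residue field,
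and Anscombe and Fehm settled the parameter-free problem in equal characteristic.
We characterize existential definability, over any set of parameters, for all roughly deeply ramified henselian fields,
in particular for all perfectoid fields.
It follows that existential $\emptyset$-definability is not preserved by tilting.
The method also shows that the existential theory of $\Q_p^{\rm ab}$ is decidable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(K,v)$ be a henselian valued field with valuation ring $\Oo\neq K$ and residue field $F$, and let $C$ be a subfield of $K$.
We study when $\Oo$ is {\em $\exists$-$C$-definable}, that is, definable by an existential formula of the language of rings with parameters from $C$.
If $C$ is the prime field, this is $\exists$-$\emptyset$-definability.

The classical example is Julia Robinson's definition of $\Z_p$ in $\Q_p$, which relies on the discreteness of the value group.
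Building on \cite{AK}, Fehm \cite{Fehm} used the residue field instead. He proved that $\Oo$ is $\exists$-$\emptyset$-definable
if $F$ is finite, or if $F$ is pseudo-algebraically closed (PAC) and contains no algebraically closed field.
Anscombe and Fehm \cite{AF17} then showed that in equal characteristic, $\Oo$ is $\exists$-$\emptyset$-definable if and only if
no elementary extension of $F$ has a nontrivial place to itself.
They also allow parameters from a subfield of $F$.
In mixed characteristic their condition is sufficient but not necessary,
and it gives no information about parameters of nonzero value.
For perfectoid fields, definability by arbitrary formulas was recently characterized in \cite{AHJKN}, with partial results on existential formulas.

In this note we treat mixed characteristic and arbitrary parameters.
Following \cite{KR}, we call a valued field {\em roughly deeply ramified} ({\em rdr}) if $\chr(F)=0$,
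or if $\chr(F)=p>0$, the Frobenius of $\Oo/p\Oo$ is surjective, and $v(p)$ is not the least positive value.
In characteristic $p$ this means that $K$ is perfect, which is slightly more than \cite{KR} require.
All perfectoid fields and all tame fields are rdr.

The residue field has to be considered together with a Galois action.
Let $\tilde C$ be the algebraic closure of $C$, let $K'=K\tilde C$, and let $F'$ be the residue field of $K'$.
The group $G={\rm Aut}(K'/K)$ acts on $F'$.
Adapting the terminology of \cite{AF17}, we say that $K$ has {\em embedded residue over $C$} if,
after replacing $(K,v)$ by some elementary extension,
there is a nontrivial place from $F'$ to $F'$ that commutes with $G$ and is the identity on the residue field of $\tilde C$.
We say that $K$ is {\em finitely ramified over $C$} if for some $c\in C$ with $v(c)>0$ the interval $[0,v(c)]$ of the value group is finite.
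Our main result is the following (Theorem \ref{thm:rdr} and Theorem \ref{thm:algpart}):

\begin{Theorem}\label{thm:main}
Let $(K,v)$ be a nontrivially valued henselian field and $C$ a subfield. Assume that
\begin{enumerate}
\item[a)] $K$ is rdr, or
\item[b)] $K$ has mixed characteristic, $C=\Q$, and some subfield of $K$ that is algebraic over $\Q$ is rdr (for example, $\mu_{p^\infty}\subseteq K$).
\end{enumerate}
Then $\Oo$ is $\exists$-$C$-definable if and only if $K$ is finitely ramified over $C$ or does not have embedded residue over $C$.
\end{Theorem}

For $C=K$ the answer depends only on the value group and the residue field (Corollary \ref{cor:param}).
For the residue fields considered in \cite{Fehm} we get a weaker sufficient condition, and also a converse (Corollary \ref{cor:PAC}):

\begin{Theorem}\label{thm:introPAC}
Let $(K,v)$ be a nontrivially valued henselian field whose residue field $F$ is finite or PAC, and let $C$ be a subfield.
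If $K$ is finitely ramified over $C$ or $F'/F$ is not purely inseparable, then $\Oo$ is $\exists$-$C$-definable.
Under the assumptions of Theorem \ref{thm:main}, the converse holds.
\end{Theorem}

In particular, the valuation ring of $\Q_p^{\rm ab}$ is not existentially definable, even with parameters.
We also obtain a perfectoid field whose valuation ring is $\exists$-$\emptyset$-definable while that of its tilt is not,
which answers a question left open in \cite{AHJKN}.

The main tool is an equivariant embedding theorem for tame fields (Theorem \ref{thm:tame}), deduced from Kuhlmann's work \cite{Ku10,Ku16,Ku19}.
As in \cite{AKu} and \cite{JK}, we reach tame fields by decomposing the valuation of a saturated model.
The Ax--Kochen--Ershov principles of \cite{JK,JKV} reduce questions about rdr fields to the ring $\Oo/p\Oo$.
For our existential questions we can go down to $F'$.
This has one more consequence (Corollary \ref{cor:decidable}), which to our knowledge is new;
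Kartas \cite{Kartas} had reduced it to a problem in characteristic $p$.

\begin{Theorem}\label{thm:introdec}
The existential theories of the valued fields $\Q_p^{\rm ab}$ and $\Q_p(\mu_{p^\infty})$ are decidable.
\end{Theorem}

Theorem \ref{thm:main} becomes false if both a) and b) are dropped, and we do not obtain a characterization for all henselian fields.
The last two remarks of this note explain what remains open.

\section{Defining the valuation ring}

\noindent
We write $Kv$, $vK$, $\Oo_v$ and $\mm_v$ for the residue field, value group, valuation ring and maximal ideal of a valued field $(K,v)$,
and $K^h$ for its henselization.
The same letter is used for a valuation, its restrictions and chosen extensions, and the valuations it induces on residue fields of its coarsenings.
General valuation theory is taken from \cite{EP}.

In this section $(K,v)$ is any henselian valued field, and $C,K',F',G$ are as in the introduction.
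We prove the `if' part of Theorem \ref{thm:main}, beginning with Robinson's formula.

\begin{Lemma}\label{lem:robinson}
If $K$ is finitely ramified over $C$, then $\Oo$ is $\exists$-$C$-definable.
\end{Lemma}

\begin{proof}
The group $vK$ has a least positive element $\epsilon$, and $v(c)=e\epsilon$ for some $c\in C$ and $e\geq1$.
Take a prime $\ell>e$ different from $\chr(F)$.
If $x\in\Oo$, then $1+cx^\ell$ is an $\ell$-th power by Hensel's lemma.
If $x\notin\Oo$, its value $e\epsilon+\ell v(x)$ is not divisible by $\ell$.
Hence $(\exists y)(y^\ell=1+cx^\ell)$ defines $\Oo$.
\end{proof}

\begin{Lemma}\label{lem:insep}
If $F'/F$ is purely inseparable, then $K$ has embedded residue over $C$.
\end{Lemma}

\begin{proof}
The assumption says that $G$ acts trivially on $F'$, and it passes to elementary extensions.
It also forces $F$ to be infinite, so we may assume that $F'\neq\tilde Cv$.
As $\tilde Cv$ is algebraically closed, there is a place from $F'$ to $\tilde Cv$ that is the identity on $\tilde Cv$.
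\end{proof}

The next proof refines that of \cite[Section 3]{AF17} by keeping track of $G$.

\begin{Proposition}\label{prop:definable}
If $K$ does not have embedded residue over $C$, then $\Oo$ is $\exists$-$C$-definable.
\end{Proposition}

\begin{proof}
Suppose that $\Oo$ is not $\exists$-$C$-definable.
By Prestel's criterion \cite{Prestel} there are models $K_1,K_2$ of the theory of $(K,v)$ with constants for $C$
such that $K_1$ is a subfield of $K_2$, but the valuation ring of $K_1$ is not contained in that of $K_2$.
By \cite{Shelah}, the ultrapowers of $K,K_1,K_2$ by a suitable ultrafilter are isomorphic.
So we may assume that the field $K$ has a $C$-endomorphism $\sigma$ with $\Oo\not\subseteq\sigma^{-1}(\Oo)=:\Oo_u$.
Extend $\sigma$ to an endomorphism of $K'$.

Assume first that $\Oo_u\subsetneq\Oo$. Then $\sigma^{-n}(\Oo)\subseteq\Oo_u$ for all $n\geq1$.
Each element of $\tilde C$ is fixed by $\sigma^{n!}$ for large $n$.
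Replace $K$ by a nonprincipal ultrapower over $\mathbb{N}$ and let $\tau$ be the ultralimit of the $\sigma^{n!}$.
Then $\tau$ is an endomorphism of $K'$ that fixes $\tilde C$ pointwise and maps $K$ into $K$, so it commutes with $G$.
Moreover, $K\cap\tau^{-1}(\Oo)\subsetneq\Oo$.
Since $v$ extends uniquely to $K'$, the valuation $v\circ\tau$ of $K'$ properly refines $v$.
Thus $\bar x\mapsto\overline{\tau(x)}$ is a place of $F'$ that witnesses embedded residue.

Assume now that $u$ and $v$ are incomparable.
Let $C_1/C$ be finite and normal, and $L=KC_1$.
Then $[\sigma(L):\sigma(K)]=[L:K]$ and $\sigma(L)K=L$, so $\sigma(L)$ and $K$ are linearly disjoint over $\sigma(K)$.
As $K$ contains a henselization of $(\sigma(K),v)$, it follows that $u$ extends uniquely to $L$.
Let $w$ be the finest common coarsening of $u$ and $v$. Then $u$ also extends uniquely from $Kw$ to $Lw$.
The henselization of $(Kw,u)$ carries two independent nontrivial henselian valuations, so it is separably closed by F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}.
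Hence $Lw/Kw$ is purely inseparable, and so is $Lv/Kv$.
Since $C_1$ was arbitrary, Lemma \ref{lem:insep} applies.
\end{proof}

\section{Equivariant embeddings into tame fields}

\noindent
Recall that a valued field of residue characteristic $p$ is {\em tame} if it is henselian and defectless, its residue field is perfect,
and, if $p>0$, its value group is $p$-divisible. This is an elementary property \cite{Ku16}.
We need three theorems of Kuhlmann, in the following special cases. Let $D$ be an algebraically closed valued field.
\begin{enumerate}
\item[(K1)] Let $x,y$ be finite tuples in a valued extension of $D$. If the residues of $x$ are algebraically independent over $Dv$
and the values of $y$ are rationally independent over $vD$, then $D(x,y)^h$ is defectless \cite[Theorem 1.1]{Ku10}.
\item[(K2)] If $B/D$ is a finitely generated immediate extension of transcendence degree $1$, then $B\subseteq D(z)^h$ for some $z\in B$ \cite[Theorem 1.3]{Ku19}.
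\item[(K3)] A tame field with nontrivial divisible value group is existentially closed in every valued extension with the same residue field \cite[Theorems 1.4 and 7.1]{Ku16}.
\end{enumerate}
For (K3), note that such an extension lies in a maximal field with divisible value group and the same residue field, and that field is tame.

Let $G$ be a profinite group.
A {\em valued $G$-field} is a valued field $N$ on which $G$ acts with open stabilizers, preserving the valuation ring.
Then $N/N^G$ is Galois, and the valuation of $N^G$ extends uniquely to $N$.
If $N^Gv$ is perfect, then $(Nv)^G=N^Gv$.
The perfect hull of $N$ and the henselization $N^h=N\otimes_{N^G}(N^G)^h$ are again valued $G$-fields.

By an {\em ultrapower} $N^*$ of $N$ we mean the union of the ultrapowers of the fields $N^U$, for $U$ open and normal in $G$, by one ultrafilter.
Thus $N^*=N\otimes_{N^G}(N^G)^*$.
Any coarsenings under consideration are carried along to $N^*$. We use freely that an ultrapower of an ultrapower is an ultrapower.
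An embedding of valued fields $f\colon L\to N^*$ {\em induces} $\rho\colon Lv\to Nv$ if $\overline{f(a)}=\rho(\bar a)$ for all $a$ in the valuation ring of $L$.
To be an equivariant embedding that fixes a given subfield and induces $\rho$ is a set of quantifier-free conditions on the $f(a)$.
By compactness it therefore suffices to satisfy finitely many of them at a time.

\begin{Lemma}\label{lem:amalgam}
Let $A\subseteq N$ be algebraically closed valued fields and $B/A$ an immediate extension of transcendence degree $1$.
There is exactly one valuation on $\Frac(B\otimes_AN)$ that extends those of $B$ and $N$ and satisfies:
\begin{enumerate}
\item[$(*)$] Every quantifier-free formula of the language of valued fields with parameters in $N$ that holds for some tuple from $B$ also holds for some tuple from $A$.
\end{enumerate}
Its residue field is $Nv$.
\end{Lemma}

\begin{proof}
The valuation of $A$ is nontrivial, so $A$ is existentially closed in $B$, and $B$ embeds over $A$ into an ultrapower $A^*$.
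In the corresponding ultrapower $N^*$, the fields $A^*$ and $N$ are linearly disjoint over $A$, and $(*)$ holds by \L o\'s's theorem.
This proves existence.

For the other claims we may assume that $B/A$ is finitely generated, so $B\subseteq A(z)^h$ with $z\in B$ by (K2).
For any valuation as in the statement, $BN$ then lies in $N(z)^h$, and $B$ is embedded there by the unique valuation preserving $A(z)$-embedding of $A(z)^h$.
So it suffices to treat $N(z)$.
The set $S=\{v(z-a):a\in A\}\subseteq vA$ has no largest element.

Suppose that for each $b\in N$ there is $a\in A$ with $v(b-a)<v(z-a)$. Then $(z-b)/(a-b)\in1+\mm_v$.
As $N$ is algebraically closed, this determines the valuation on $N(z)$ and shows that $N(z)/N$ is immediate.

Otherwise there is $b\in N$ with $v(b-a)\geq v(z-a)$ for all $a\in A$.
Then $\delta:=v(z-b)>S$, and $v(a-b)=v(z-a)\in S$ for all $a\in A$.
By $(*)$, we have $\delta<\gamma$ for every $\gamma\in vN$ with $\gamma>S$.
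So $\delta$ lies outside the divisible group $vN$ and realizes a prescribed cut in it.
This determines the valuation on $N(z-b)$, and the residue field is $Nv$.
\end{proof}

The uniqueness in this lemma is what allows us to descend from algebraically closed fields, whatever defect the fields involved may have.
For a related result on points of curves over deeply ramified fields, see Temkin \cite[Section 3]{Temkin}.

\begin{Theorem}\label{thm:tame}
Let $D\subseteq L$ and $D\subseteq\Omega$ be extensions of valued $G$-fields with $D$ algebraically closed.
Assume that $\Omega^G$ is tame with nontrivial divisible value group, and that every element of $G$ that acts trivially on $\Omega$ acts trivially on $L$.
Then every equivariant $Dv$-embedding $\rho\colon Lv\to\Omega v$ is induced by an equivariant $D$-embedding of $L$ into an ultrapower of $\Omega$.
\end{Theorem}

\begin{proof}
We may assume that $G$ acts faithfully on $\Omega$ and that $L/D$ has finite transcendence degree.
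Since $\Omega v$ is perfect, we may also assume that $L$ is perfect and henselian.
Choose tuples $x,y$ in $L^G$ such that $\bar x$ is a transcendence basis of $Lv/Dv$ and $v(y)=(v(y_1),\dots,v(y_s))$ is a basis of $(vL/vD)\otimes\Q$.
Let $L_0$ be the algebraic closure of $D(x,y)$ in $L$.
Choose a chain $L_0\subseteq L_1\subseteq\dots\subseteq L_n=L$ in which $L_{i+1}$ is the algebraic closure in $L$ of $L_i(z_i)$, with $z_i\in L^G$ transcendental over $L_i$.
The $L_i$ are perfect henselian $G$-fields, $L_iv=Lv$, and $vL/vL_i$ is torsion.

We claim that for each $i$ there is a valued $G$-field $N_i$ that contains $L_i$ and $\Omega$ over $D$,
such that $N_iv=\Omega v$ and the inclusion $L_i\to N_i$ induces $\rho$.

{\em Step 1: The case $i=0$.}
Order $v\Omega\oplus\Z^s$ so as to extend the orders of $v\Omega$ and of $vD(x,y)=vD\oplus\Z^s$.
Give the rational function field $\Omega(x,y)$ the monomial valuation in which $x$ has value $0$ and $y$ has the standard basis of $\Z^s$ as values.
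Let $G$ fix $x$ and $y$. Then $P=\Omega(x,y)^h$ is a valued $G$-field that contains $P_0=D(x,y)^h\subseteq L_0$.

The extension $Pv=\Omega v(\bar x)$ of $P_0v=Dv(\bar x)$ is regular, and $vP/vP_0=v\Omega/vD$ is torsion-free.
So if $E/P_0$ is finite, the residue degree and ramification index of $EP/P$ are at least those of $E/P_0$.
By (K1) their product is at least $[E:P_0]$, so equality holds throughout.
Hence $N_0=L_0\otimes_{P_0}P$ is a field, and for the unique extension of the valuation of $P$ we have
$$
 N_0v=L_0v\otimes_{Dv(\bar x)}\Omega v(\bar x).
$$
With the diagonal action, $N_0$ is a valued $G$-field.

We now refine its valuation.
Give $\Omega v(\bar x)$ a monomial valuation over the trivially valued field $\Omega v$ in which the $G$-invariant elements $\bar x_j-\rho(\bar x_j)$
have positive, rationally independent values.
The perfect hull $Q$ of its henselization is a valued $G$-field with residue field $\Omega v$.
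The valuation of $Q$ is trivial on $Dv(\bar x)$, and there the residue map is $\rho$.
By Hensel's lemma and perfectness, $\rho$ lifts uniquely, and hence equivariantly, to a $Dv(\bar x)$-embedding $L_0v\to Q$.
We obtain an equivariant embedding $N_0v\to Q$, and so a $G$-invariant place $N_0v\to\Omega v$ that is the identity on $\Omega v$ and $\rho$ on $L_0v$.
Composing the valuation of $N_0$ with this place gives the claim for $i=0$.

{\em Step 2: From $i$ to $i+1$.}
We may assume that $N_i$ is perfect and henselian. Let $N=\tilde N_i$ and $A=\tilde L_i\subseteq N$.
Since $L_{i+1}/L_i$ is regular, $B=L_{i+1}\otimes_{L_i}A$ is a field.
With the unique extension of the valuation of $L_{i+1}$, it is an immediate extension of $A$ of transcendence degree $1$.
Give $\Frac(B\otimes_AN)=\Frac(L_{i+1}\otimes_{L_i}N)$ the valuation of Lemma \ref{lem:amalgam}.

Let $\sigma\in G$, and let $\tau$ be an automorphism of $N$ that extends the action of $\sigma$ on $N_i$.
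By henselianity, $\sigma\otimes\tau$ restricts to automorphisms of the valued fields $A$, $B$ and $N$.
By the uniqueness in Lemma \ref{lem:amalgam}, it preserves the valuation just constructed.
Therefore $N_{i+1}=\Frac(L_{i+1}\otimes_{L_i}N_i)$ is a valued $G$-field.
Taking $\sigma=1$ shows that $N_{i+1}v\subseteq Nv$ is fixed by $\Gal(N/N_i)$, so $N_{i+1}v=N_iv$.
As $L_{i+1}v=L_iv$, the claim follows.

{\em Step 3: Conclusion.}
Let $M=N_n$. Then $M^Gv\subseteq(\Omega v)^G=\Omega^Gv$, so by (K3) the valued field $M^G$ embeds over $\Omega^G$ into an ultrapower $(\Omega^G)^*$.
Since $G$ acts faithfully on $\Omega$, we have $M=M^G\otimes_{\Omega^G}\Omega$, and we get an equivariant $\Omega$-embedding $M\to\Omega^*$.
It preserves the valuation, because the valuation of $M^G$ extends uniquely to $M$.
Its restriction to $L$ induces $\rho$.
\end{proof}

\section{Lifting embeddings of residue fields}

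\noindent
We now replace the tame target by an rdr field.
Let $(K,v)$ be rdr of residue characteristic $p>0$.
If $0<v(a)<v(p)$, then $a\equiv b^p\bmod p\Oo$ for some $b$, so $v(a)\in p\,vK$.
It follows that the convex subgroup generated by $v(p)$, which is all of $vK$ if $\chr(K)=p$, is $p$-divisible.
Passing to localizations and quotients of $\Oo/p\Oo$, we see that for every coarsening $w$ of $v$, both $(K,w)$ and $(Kw,v)$ are rdr, and $Kw$ is perfect.

For $0<\gamma\in vK$, let $w^-$ be the coarsening of $v$ that belongs to the smallest convex subgroup containing $\gamma$.
Let $w^+$ be the one that belongs to the largest convex subgroup not containing $\gamma$.
The following observation is used in \cite{AKu,JK}.

\begin{Lemma}\label{lem:core}
Let $N$ be a valued $G$-field such that $K=N^G$ is henselian, rdr and $\aleph_1$-saturated.
Let $0<\gamma\in vK$ be divisible by arbitrarily large integers; this is automatic if $\chr(Kw^+)>0$.
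Then the fixed field of $\Omega=(Nw^-,w^+)$ is tame with nontrivial divisible value group.
\end{Lemma}

\begin{proof}
The fixed field is $Kw^-$, since this field is perfect.
Its value group is archimedean and dense, hence is $\mathbb{R}$ by saturation.
Every pseudo-Cauchy sequence in it has a countable cofinal subsequence, hence a limit, again by saturation.
So it is maximal, and therefore henselian and defectless. Its residue field $Kw^+$ is perfect.
\end{proof}

\begin{Lemma}\label{lem:section}
Let $N$ be a perfect henselian valued $G$-field of equal characteristic, and $D$ a trivially valued algebraically closed $G$-subfield.
Then the residue map has an equivariant section $Nv\to N$ whose image is a field containing $D$.
\end{Lemma}

\begin{proof}
Let $E$ be a maximal subfield of the valuation ring of $N^G$ containing $D^G$.
Then $E$ is perfect, and by Hensel's lemma it maps onto $N^Gv$.
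The algebraic closure of $E$ in $N$ is $G$-stable and contains $D$. By Hensel's lemma it maps isomorphically onto $Nv$.
\end{proof}

If $C$ is a perfect field that is algebraically closed in a henselian field $K$,
then $K'=K\otimes_C\tilde C$ is a valued $G$-field for $G=\Gal(\tilde C/C)$, with fixed field $K$.
Over a base of rank one, a single application of Theorem \ref{thm:tame} suffices.

\begin{Proposition}\label{prop:rankone}
Let $K$ be henselian and rdr of residue characteristic $p>0$, and let $C$ be a subfield of rank one that is algebraically closed in $K$.
Let $L\supseteq\tilde C$ be a valued $G$-field, where $G=\Gal(\tilde C/C)$.
Then every equivariant $\tilde Cv$-embedding $\rho\colon Lv\to K'v$ is induced by an equivariant $\tilde C$-embedding of $L$ into an ultrapower of $K'$.
\end{Proposition}

\begin{proof}
We may assume that $K$ is $\aleph_1$-saturated. Take $0<\gamma\in vC$.
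On $\tilde C$, the valuation $w^-$ is trivial and $w^+$ agrees with $v$. In particular $\chr(Kw^+)=p$,
and $G$ acts faithfully on $\Omega=K'w^-\supseteq\tilde C$.
Lemma \ref{lem:section} gives an equivariant section $s\colon K'v\to K'w^+$ over $\tilde Cv$.
By Lemma \ref{lem:core} and Theorem \ref{thm:tame}, $s\circ\rho$ is induced by an equivariant $\tilde C$-embedding $(L,v)\to(\Omega^*,w^+)$.
Compose it with an equivariant section $\Omega^*\to(K')^*$ for $w^-$ over $\tilde C$.
Since $v$ is trivial on the image of $s$, the result is an embedding for $v$ as well, and it induces $\rho$.
\end{proof}

Over a general base we proceed one archimedean class at a time.

\begin{Lemma}\label{lem:liftp}
Let $D\subseteq L\subseteq N$ be valued $G$-fields with $D$ algebraically closed and $N^G$ henselian and rdr.
Assume that every nontrivial coarsening of $v|_L$ has positive residue characteristic.
Then every equivariant $Dv$-embedding $\rho\colon Lv\to Nv$ is induced by an equivariant $D$-embedding of $L$ into an ultrapower of $N$.
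\end{Lemma}

\begin{proof}
By compactness we may assume that $D$ and $L$ have finite transcendence degree over the prime field, so $v|_L$ has finite rank $n$.
We argue by induction on $n$. If $n=0$, compose $\rho$ with a section from Lemma \ref{lem:section}.

Let $n\geq1$. We may assume that $N^G$ is $\aleph_1$-saturated. Choose $0<\gamma\in v(L^G)$ in the largest archimedean class of $vL$.
Then $w^-$ is trivial on $L$, and $w^+|_L$ has rank one, so $\chr(Nw^+)>0$.
The induction hypothesis applies to $Dw^+\subseteq Lw^+\subseteq Nw^+$.
After replacing $(N,v,w^-,w^+)$ by an ultrapower, we get an equivariant $Dw^+$-embedding $\rho_1\colon(Lw^+,v)\to(Nw^+,v)$ that induces $\rho$.

The conclusion of Lemma \ref{lem:core} for $\Omega=(Nw^-,w^+)$ is preserved in this ultrapower.
The residue map embeds $L$ equivariantly into $\Omega$, so the kernel of the action on $\Omega$ acts trivially on $L$.
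By Theorem \ref{thm:tame}, $\rho_1$ is induced by an equivariant $D$-embedding $(L,w^+)\to(\Omega^*,w^+)$.
Compose it with an equivariant section $\Omega^*\to N^*$ over $D$.
The result respects $w^+$ and induces $\rho_1$, hence it respects $v$ and induces $\rho$.
\end{proof}

For residue characteristic zero we use the classical embedding lemma behind \cite{Basarab}.
Write $\RV_K=K^\times/(1+\mm_v)$, and let $\rv$ be the quotient map.

\begin{Lemma}\label{lem:RV}
Let $C\subseteq L$ and $C\subseteq K$ be valued fields of residue characteristic $0$, with $K$ henselian.
Let $r\colon\RV_L\to\RV_K$ be a homomorphism over $\RV_C$ that restricts to a field embedding on $(Lv)^\times$ and induces an embedding of ordered groups $vL\to vK$.
Then there is a $C$-embedding $f$ of $L$ into an ultrapower of $K$ with $\rv\circ f=r\circ\rv$.
\end{Lemma}

\begin{proof}
Assume that $L$ is henselian and $K$ is $|L|^+$-saturated. Let $E\supseteq C$ be a maximal subfield of $L$ on which such an $f$ is given.
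Then $E$ is henselian.
We have $Ev=Lv$, for otherwise $f$ extends to a Gauss extension or an unramified extension of $E$.
We have $vE=vL$, for otherwise there is $a\in L$ whose value has infinite order or prime order $\ell$ modulo $vE$.
In the second case Hensel's lemma lets us assume that $a^\ell\in E$.
Then $f$ extends by sending $a$ to some $b$ with $\rv(b)=r(\rv(a))$, where in the second case we arrange that $b^\ell=f(a^\ell)$.
Finally, $E$ is algebraically maximal, so any element of $L\smallsetminus E$ is a limit of a pseudo-Cauchy sequence of transcendental type.
By Kaplansky's theorem and saturation, $f$ would extend to it. So $E=L$.
\end{proof}

\begin{Proposition}\label{prop:lift}
Let $C\subseteq L\subseteq K$ be valued fields with $K$ henselian and rdr, and $C$ algebraically closed in $K$.
Put $L'=L\tilde C$ and $G=\Gal(\tilde C/C)$.
For every equivariant $\tilde Cv$-embedding $\rho\colon L'v\to K'v$ there is a $C$-embedding of $L$ into an ultrapower of $K$ that induces $\rho|_{Lv}$.
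\end{Proposition}

\begin{proof}
If $\chr(K)>0$, apply Lemma \ref{lem:liftp} and take fixed fields.
Otherwise let $w$ be the finest coarsening of $v$ of residue characteristic $0$.
Lemma \ref{lem:liftp} applies to $\tilde Cw\subseteq L'w\subseteq K'w$.
After replacing $(K,v,w)$ by an ultrapower, it gives an equivariant $\tilde Cw$-embedding $\rho_1\colon(L'w,v)\to(K'w,v)$ that induces $\rho$.

We form $\RV$ with respect to $w$. Let $B\leq\RV_L$ consist of the $\rv(a)$ with $w(a)\in w\tilde C$.
For such an $a$, choose $c\in\tilde C$ with $w(c)=w(a)$, let $\alpha\in L'w$ be the residue of $a/c$, and put
$$
 h(\rv(a))=\rho_1(\alpha)/\alpha\in(K'w)^\times.
$$
This does not depend on $c$, because $\rho_1$ fixes $\tilde Cw$.
Replacing $c$ by its conjugates shows that it is $G$-invariant.
So $h$ is a homomorphism $B\to(Kw)^\times$.

The quotient $\RV_L/B$ is torsion-free, so $B\cap B_1$ is a direct summand of $B_1$ for each finitely generated $B_1\leq\RV_L$.
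Hence, after passing to a further ultrapower, $h$ extends to $\RV_L$.
The map $r(\xi)=h(\xi)\xi$ is the identity on $\RV_C$ and on values, and it equals $\rho_1$ on $(Lw)^\times$.
Lemma \ref{lem:RV} gives a $C$-embedding that respects $w$ and induces $\rho_1|_{Lw}$. It therefore respects $v$ and induces $\rho|_{Lv}$.
\end{proof}

\section{The characterization}

\noindent
To show that $\Oo$ is not $\exists$-$C$-definable, it suffices to embed the field $K$ over $C$ into an elementary extension of $(K,v)$
in such a way that some element of $\Oo$ gets a negative value.
We do this by realizing the given place of $F'$ at an infinitesimal scale.

\begin{Theorem}\label{thm:rdr}
Let $(K,v)$ be a nontrivially valued henselian rdr field and $C$ a subfield.
Then $\Oo$ is $\exists$-$C$-definable if and only if $K$ is finitely ramified over $C$ or does not have embedded residue over $C$.
\end{Theorem}

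\begin{proof}
One direction is Lemma \ref{lem:robinson} together with Proposition \ref{prop:definable}.
For the other, assume that $K$ has embedded residue over $C$ and is not finitely ramified over $C$.
Neither condition changes if we replace $C$ by its algebraic closure in $K$, so we may assume that $G=\Gal(\tilde C/C)$.
Passing to an elementary extension, we may also assume that $F'$ itself carries the required place $\pi$. Let $u$ be its valuation.

We first find an ultrapower $K_1$ of $K$ and a $C$-embedding of valued fields $f\colon K\to K_1$ with the following property:
for all $a\in\mm_v$ and $n\geq1$ there is $\delta\in vK_1$ with $0<n\delta<v(f(a))$.
If $vK$ has no least positive element, the identity will do.
Otherwise let $\epsilon=v(\varpi)$ be the least positive element. Then $\chr(F)=0$, since $K$ is rdr, and $vC\cap\Z\epsilon=0$.
Choose a homomorphism $\lambda\colon vK\to\Q$ with $\lambda(\epsilon)=1$ and $\lambda(vC)=0$.
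In a nonprincipal ultrapower over $\mathbb{N}$, the element $t=(\varpi^{n!})_n$ has compatible roots $t^q$ for $q\in\Q$.
Its value exceeds $\Z\epsilon$, and all its multiples are smaller than every element of $vK$ above $\Z\epsilon$.
So Lemma \ref{lem:RV} applies to
$$
 r(\rv(a))=\rv\big(a\,t^{\lambda(v(a))}\big).
$$
The resulting $f$ satisfies $v(f(a))>\Z\epsilon$ for all $a\in\mm_v$, as needed.

Let $L=f(K)$. We may take $K_1$ to be $|K|^+$-saturated.
Then there is $0<\gamma\in vK_1$, divisible by all positive integers, with $n\gamma<v(f(a))$ for all $a\in\mm_v$ and all $n$.
Both $w^-$ and $w^+$ restrict to $v$ on $L'=L\tilde C$.
We identify $L'v$ with $F'$ by means of $f$.
Then $F'$ is a trivially valued $G$-subfield of $\Omega=(K_1'w^-,w^+)$, and so also a $G$-subfield of the residue field $\Omega w^+$.

By Lemma \ref{lem:core}, we can apply Theorem \ref{thm:tame} to $\tilde Cv\subseteq(F',u)$, to $\Omega$,
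and to the embedding $F'u\to F'\subseteq\Omega w^+$ given by $\pi$.
This yields an equivariant $\tilde Cv$-embedding
$$
 \rho\colon(F',u)\longrightarrow(\Omega^*,w^+).
$$
Now $\Omega^*$ is the residue field of $(K_1^*)'$ for $w^-$, and $(K_1^*,w^-)$ is a henselian rdr extension of $(L,v)$.
By Proposition \ref{prop:lift}, there is a $C$-embedding $g$ of $(L,v)$ into an ultrapower $(K_2,w^-)$ of $(K_1^*,w^-)$ that induces $\rho|_F$.

Since $F'/F$ is algebraic, there is $x\in\Oo$ with $u(\bar x)<0$.
The $w^-$-residue $\rho(\bar x)$ of $g(f(x))$ has negative $w^+$-value, so $v(g(f(x)))<0$.
As $(K_2,v)$ is an ultrapower of $(K,v)$, the ring $\Oo$ is not $\exists$-$C$-definable.
\end{proof}

Without parameters, it is enough that the algebraic part of $K$ is rdr.
Here we use the Frobenius in a similar way to \cite{AF16}.

\begin{Theorem}\label{thm:algpart}
Let $(K,v)$ be henselian of mixed characteristic $(0,p)$, and assume that some subfield of $K$ that is algebraic over $\Q$ is rdr.
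Then $\Oo$ is $\exists$-$\emptyset$-definable if and only if $K$ does not have embedded residue over $\Q$.
\end{Theorem}

\begin{proof}
Algebraic extensions of rdr fields of mixed characteristic are rdr \cite[Theorem 1.8]{KR}. So the algebraic closure $C$ of $\Q$ in $K$ is rdr.
In view of Proposition \ref{prop:definable}, we may assume that $F'$ carries a place $\pi$ that witnesses embedded residue. Let $u$ be its valuation.

Let $K_1$ be a nonprincipal ultrapower of $K$ over $\mathbb{N}$.
The map $\Phi(\alpha)=(\alpha^{p^{n!}})_n$ is an equivariant embedding $F'\to K_1'v$, and it is the identity on $\tilde Cv=\tilde{\mathbb{F}}_p$.
Let $a_i\in\Oo$ lift a transcendence basis of $F/\mathbb{F}_p$.
The elements $x_i=(a_i^{p^{n!}})_n$ have compatible $p$-power roots in $K_1$, and their residues $\Phi(\bar a_i)$ are algebraically independent.
So the field generated over $C$ by all these roots carries the Gauss valuation and is rdr.
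Its algebraic closure $K_2$ in $K_1$ is henselian and rdr.

The extension $K_1'/K_2'$ is regular and $K_2'v$ is perfect, so $K_2'v$ is algebraically closed in $K_1'v$. Hence it contains $\Phi(F')$.
Give $K'$ the composition of $v$ and $u$.
Proposition \ref{prop:rankone}, applied to $K_2$ and the residue embedding given by $\Phi\circ\pi$, embeds this valued field equivariantly into an ultrapower of $K_2'$.
Taking fixed fields, we get an embedding $K\to K_2^*\subseteq K_1^*$ under which every $x\in\Oo$ with $u(\bar x)<0$ gets a negative value.
\end{proof}

In case b) of Theorem \ref{thm:main}, the field $K$ is never finitely ramified over $\Q$. So that theorem is now proved.
We turn to two special cases.

\begin{Corollary}\label{cor:PAC}
If $(K,v)$ is henselian with $F$ finite or PAC, then $K$ has embedded residue over $C$ if and only if $F'/F$ is purely inseparable.
Consequently, Theorem \ref{thm:introPAC} holds.
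\end{Corollary}

\begin{proof}
One direction is Lemma \ref{lem:insep}.
Conversely, after passing to an elementary extension, let $u$ be a nontrivial $G$-invariant valuation of $F'$.
Its restriction to $F$ is nontrivial, so $F$ is infinite.
It also extends uniquely to the normal extension $F'$, because $G$ maps onto ${\rm Aut}(F'/F)$.
The henselization of a nontrivially valued PAC field is separably closed \cite[Corollary 11.5.5]{FJ}, so $F'/F$ is purely inseparable.
Theorem \ref{thm:introPAC} now follows from Lemma \ref{lem:robinson}, Proposition \ref{prop:definable} and Theorem \ref{thm:main}.
\end{proof}

Since $F'$ contains the algebraic closure of the prime field of $F$, this includes \cite[Theorem 1.1]{Fehm}.

\begin{Corollary}\label{cor:param}
Let $(K,v)$ be a nontrivially valued henselian rdr field. Then $\Oo$ is existentially definable with parameters if and only if
$vK$ has a least positive element or no elementary extension of $F$ has a nontrivial $F$-place to itself.
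\end{Corollary}

\begin{proof}
We apply Theorem \ref{thm:rdr} with $C=K$. Finite ramification over $K$ means that $vK$ has a least positive element.
Let $K^*$ be an elementary extension of $K$ with residue field $F^*$.
The residue field of $K^*\tilde K$ is $F^*\otimes_F\tilde F$, and $G$ acts on it through $\Gal(\tilde F/F)$.
A nontrivial equivariant $\tilde F$-place of this field to itself restricts to a nontrivial $F$-place of $F^*$ to itself.

Conversely, let $\pi$ be a nontrivial $F$-place of some $F^*\succeq F$ to itself, with valuation ring $R$.
By \cite{Shelah} we may assume, after taking ultrapowers, that $F^*$ is the residue field of an ultrapower of $K$.
The field $F$ is perfect and the residue field of $R$ is regular over $F$.
So the integral closure $R\otimes_F\tilde F$ of $R$ is local, and hence is a valuation ring.
Thus $\pi\otimes{\rm id}$ witnesses embedded residue over $K$.
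\end{proof}

For example, if $K$ is perfectoid, or is an rdr algebraic extension of $\Q_p$, and $F$ is algebraically closed,
then $\Oo$ has no existential definition with any parameters.

\section{Applications and limitations}

\noindent
Corollary \ref{cor:param} shows that existential definability with parameters is invariant under tilting.
It was proved in \cite{AHJKN} that $\exists$-$\emptyset$-definability passes from the tilt to the perfectoid field, and the converse was left open.
It fails, for a variant of the fields in \cite[Example 11.5]{AJ} and \cite[Section 3]{Ketelsen}.

\begin{Proposition}\label{prop:tilt}
There are perfectoid fields of characteristic $0$ with isomorphic tilts such that the valuation ring is $\exists$-$\emptyset$-definable in the first,
but neither in the second nor in the tilt.
\end{Proposition}

\begin{proof}
Let $F$ be a nonprincipal ultraproduct of the fields $\mathbb{F}_{p^{n!}}$. It is perfect and PAC, and it contains $\tilde{\mathbb{F}}_p$.
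Take a prime $\ell\neq p$ and an element $\alpha\in F$ that is not an $\ell$-th power.
Let $W$ be the quotient field of the ring of Witt vectors over $F$, and let $b\in W$ be a lift of $\alpha$.
For $a\in\{b,1\}$, let $K_a$ be the completion of the field obtained from $W$ by adjoining compatible roots $(pa)^{1/\ell p^n}$ for all $n$.
In both cases $\Oo/p\Oo\cong F[s^{1/p^\infty}]/(s^\ell)$. So both fields are perfectoid with residue field $F$, and their tilts are isomorphic.

We apply Theorem \ref{thm:introPAC} with $C$ the prime field.
The residue field of $K_b(p^{1/\ell})$ contains an $\ell$-th root of $\alpha$, so the valuation ring of $K_b$ is $\exists$-$\emptyset$-definable.
On the other hand, $K_1\tilde\Q$ lies in the completion of $W\tilde\Q$. That field has residue field $F$,
since every finite extension of $\Q_p^{\rm ur}$ is given by an Eisenstein polynomial, which remains Eisenstein over $W$.
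So $F'=F$ for $K_1$. The same holds for the tilt, which contains $\tilde{\mathbb{F}}_p$.
\end{proof}

Proposition \ref{prop:rankone} also gives a criterion for existential closedness.
Unlike \cite[Theorem 5.1.10]{JK}, it involves neither the value groups nor the rings $\Oo/p\Oo$.

\begin{Theorem}\label{thm:ec}
Let $K$ be a henselian rdr field of rank one and residue characteristic $p>0$.
Let $L$ be a henselian extension in which $K$ is algebraically closed.
If $Lv=Kv$, or if $Kv$ and $Lv$ are both algebraically closed, then $(K,v)$ is existentially closed in $(L,v)$.
\end{Theorem}

\begin{proof}
Let $G=\Gal(\tilde K/K)$ and $L'=L\otimes_K\tilde K$.
In the first case $L'v=\tilde Kv$.
In the second case $L'v=Lv$ has trivial action and embeds over $Kv$ into the residue field of an ultrapower $K^*$.
In both cases Proposition \ref{prop:rankone}, applied to $K^*$ with $C=K$, embeds $L'$ equivariantly over $\tilde K$ into an ultrapower of $K^*\tilde K$.
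Now take fixed fields.
\end{proof}

\begin{Corollary}\label{cor:decidable}
If $K=\Q_p^{\rm ab}$ or $K=\Q_p(\mu_{p^\infty})$, then the existential theory of $(K,v)$ is decidable.
\end{Corollary}

\begin{proof}
Let $T$ be the theory of henselian valued fields of mixed characteristic $(0,p)$ whose residue field is algebraically closed (respectively, equal to $\mathbb{F}_p$),
and in which a polynomial $f\in\Z[X]$ has a root if and only if it has one in $K$.
By local class field theory, $f$ has a root in $K$ if and only if it has one in a subfield $\Q_p(\mu_m)$, where $m$ is computable from $\deg(f)$.
Since $\Q_p$ is decidable, this axiom system is recursive.

Let $K_0=K\cap\tilde\Q$. It is henselian and rdr of rank one, and $K_0v=Kv$.
The algebraic part of any model $L$ of $T$ is isomorphic to $K_0$ \cite[Lemma 20.6.3]{FJ}.
The isomorphism preserves the valuations, since $K_0$ has only one henselian valuation of rank one by F.~K.~Schmidt's theorem.
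By Theorem \ref{thm:ec}, $K_0$ is existentially closed in $L$.
So $T$ proves or refutes every existential sentence, and a search through all proofs decides which.
\end{proof}

\begin{Remark}
Theorem \ref{thm:main} does not hold for all henselian fields.
As observed in \cite{ADJ}, wild ramification can make elements of an imperfect residue field definable, and we use this to define a uniformizer.

Let $F$ be algebraically closed of characteristic $p$.
Let $(K_0,w)$ be a complete discretely valued field with uniformizer $p$ and residue field $F((t))$, and let $\tau\in K_0$ lift $t$.
Put $K=K_0(\varpi)$, where $\varpi^p(1+\varpi\tau)=p$ and $w(\varpi)>0$. This is a totally ramified extension with uniformizer $\varpi$.
Let $v$ be the composition of $w$ with the $t$-adic valuation.
Then $(K,v)$ is not finitely ramified over $\Q$, and it has embedded residue over $\Q$ by Lemma \ref{lem:insep}.

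By Lemma \ref{lem:robinson}, $\Oo_w$ is $\exists$-$\emptyset$-definable, so
$$
 \theta(c)\equiv c\in\Oo_w\wedge(\exists y)\big(y^p\in p\Oo_w\wedge y^p(1+yc)=p\big)
$$
is an $\exists$-$\emptyset$-formula. It holds for $\tau$.
If it holds for $c$ with witness $y$, then $(y/\varpi)^p\equiv1\bmod\varpi$.
Hence $y/\varpi\equiv1\bmod\varpi$ and $(y/\varpi)^p\equiv1\bmod\varpi^2$, which gives $c\equiv\tau\bmod\varpi$.
Thus $v(c)$ is the least positive value. For a prime $\ell\neq p$, the formula $(\exists c,z)(\theta(c)\wedge z^\ell=1+cx^\ell)$ therefore defines $\Oo_v$.
\end{Remark}

\begin{Remark}
The field in the previous remark is no counterexample to the criterion of Corollary \ref{cor:param}.
We expect that criterion to be valid for every nontrivially valued henselian field, but we have not been able to prove this.
Among the algebraic extensions of $\Q_p$, the cases left open are those with residue field $\tilde{\mathbb{F}}_p$ that are infinitely ramified but not rdr,
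such as the maximal tamely ramified extension.
Our proof fails for them at Lemma \ref{lem:core}, which needs $Kw^+$ to be perfect.
\end{Remark}

\end{document}
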